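\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Mod}{\mathrm{Mod}^{\pm}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Isometries and curvature of the pressure metric on Teichm\"uller space of a bordered surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
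\maketitle

\begin{abstract}
Let $S$ be a bordered surface with $\chi(S)\le-2$. We prove that the isometry group of the pressure metric on its Teichm\"uller space is the extended mapping class group, and that this metric determines $S$. We also prove that the sectional curvature is unbounded above and below, and that the metric is not geodesically convex. The proofs rest on finding the points at which the metric completion is locally compact, and on its shape near metric fat graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

McMullen \cite{Mc} recovered the Weil-Petersson metric of a closed surface from the thermodynamic formalism of its geodesic flow. The construction was carried over to quasi-Fuchsian space by Bridgeman \cite{Br}, to spaces of Anosov representations by Bridgeman, Canary, Labourie and Sambarino \cite{BCLS}, and to metric graphs by Pollicott and Sharp \cite{PS}. The resulting metrics are called pressure metrics.

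Let $S$ be a compact connected oriented surface with non-empty boundary, and let $\T(S)$ be the space of marked hyperbolic structures on $S$ with geodesic boundary of arbitrary lengths. Xu \cite{Xu} showed that the pressure metric on $\T(S)$ is incomplete, that its completion contains a moduli space of metric graphs, and that it is not a multiple of the Weil-Petersson metric. The classical theory therefore says nothing about it. For a closed surface, the Weil-Petersson metric is negatively curved \cite{Tr,Wo1} and geodesically convex \cite{Wo2}, and all its isometries are mapping classes by a theorem of Masur and Wolf \cite{MW,BM}.

\begin{question}
Which of these three properties hold for the pressure metric when $S$ has boundary?
\end{question}

Bridgeman, Canary and Sambarino ask about isometries of pressure metrics in \cite[Problem 1]{BCS}. In particular, they ask whether the relevant outer automorphism group has finite index in the isometry group. We settle this for bordered surfaces. Let $\Mod(S)$ be the group of isotopy classes of all homeomorphisms of $S$. These may reverse the orientation and permute the boundary components.

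\begin{maintheorem}
Let $S$ and $S'$ be bordered hyperbolic surfaces with $\chi(S)\le-2$. Every isometry $\T(S)\to\T(S')$ for the pressure metrics is induced by a homeomorphism $S\to S'$, unique up to isotopy. In particular, the isometry group of $\T(S)$ is $\Mod(S)$.
\end{maintheorem}

The other two properties fail.

\begin{theorem}\label{curv}
If $\chi(S)\le-2$, the sectional curvature of the pressure metric on $\T(S)$ is unbounded above and below. Moreover, there are two points of $\T(S)$ which are not joined by a minimizing geodesic in $\T(S)$.
\end{theorem}

\begin{remark}
The two surfaces with $\chi=-1$, the pair of pants and the one-holed torus, are not treated here. \qed
\end{remark}

Both results come from the metric completion $\overline{\T}$ of $\T=\T(S)$. Put $\partial\T=\overline\T\setminus\T$. Let $\Sigma$ be the complex of all metric fat graphs for $S$ with entropy $1$. Let $\Cu$ be the space of hyperbolic structures on $S$ in which at least one boundary component has become a cusp.

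\begin{theorem}\label{loc}
If $\chi(S)\le-2$, then $\Sigma$ and $\Cu$ embed as disjoint open subsets of $\partial\T$. The completion $\overline\T$ is locally compact exactly at the points of $\T\sqcup\Sigma\sqcup\Cu$.
\end{theorem}

An isometry must preserve this set. We show that $\overline\T$ has a corner along each codimension one cell of $\Sigma$, so an isometry acts on the flip graph of $S$. A theorem of Korkmaz and Papadopoulos \cite{KP} then provides a mapping class. Finally, the angles at the corners determine the edge lengths of one-vertex graphs, and this forces the isometry to equal the mapping class.

The plan of passing from the completion to a combinatorial complex is due to Masur and Wolf. Their completion is stratified by curves and is CAT(0). Here the strata are different, convexity is not available, and the main difficulty is to show that every other degeneration makes a Dehn twist move points very little. Aougab, Clay and Rieck \cite{ACR} discovered this kind of collapse along long edges in outer space. Related estimates of pressure lengths occur in \cite{BHMM} and in work of Fioravanti, Hamenst\"adt, J\"ackel and Zhang on quasi-Fuchsian space. Section \ref{graph} extends Xu's degeneration to all fat graphs. Curvature of both signs was found earlier for some moduli spaces of graphs \cite{PS,Kao1}.

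\section{Teichm\"uller space}

From now on $\chi(S)\le-2$. Let $r$ be the number of boundary components and $n=-3\chi(S)=\dim\T$. We write $\ell_\gamma$ for the length of a closed geodesic $\gamma$, and $m=m(X)$ for the total boundary length of $X\in\T$. The letters $C$ and $c$ denote positive constants, except that $c$ is a curve in Section \ref{other}.

\subsection{Fat graphs}
A \textbf{fat graph} for $S$ is an isotopy class of spines $G\subset S$ with all valences at least $3$. Its edges $e$ are dual to disjoint arcs $\alpha_e$ which cut $S$ into discs. Let $\mathcal M_1(G)$ be the open cell of positive edge lengths $x=(x_e)$ with entropy $1$. Collapsing forests glues these cells into a locally finite complex $\Sigma$ of dimension $n-1$.

The cells of trivalent graphs are called \textbf{chambers}, and the cells of codimension one are called \textbf{walls}. Each wall lies between two chambers, which differ by a flip. The adjacency graph of the chambers is the \textbf{flip graph}. It is infinite and connected \cite{Ha}.

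\begin{theorem}[Korkmaz-Papadopoulos \cite{KP}]\label{KP}
If $\chi(S)\le-2$, the natural map from $\Mod(S)$ to the automorphism group of the flip graph is an isomorphism.
\end{theorem}

\subsection{Orthogeodesics}
We use the same letter for an orthogeodesic $\alpha$ and its length, and put $w(\alpha)=\log\coth(\alpha/2)$. Call $\alpha$ \textbf{short} if $\alpha\le\arsinh1$. By the collar lemma in the double of $X$ \cite{Bu}, short orthogeodesics are simple and disjoint, and their $w(\alpha)$-neighborhoods are disjoint rectangles, called \textbf{strips}. A strip has two sides of length $2w(\alpha)$ in $\partial X$ and two ends of length at most $2$. A simple closed geodesic disjoint from $\alpha$ misses the strip.

In the universal cover, a boundary point outside the strips is at distance at least $1/2$ from all other boundary lines. The normal segments of length $1/4$ at such points are disjoint in $X$. Since the area is fixed,
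\begin{equation}\label{m}
m(X)=4\sum_{\alpha\text{ short}}w(\alpha)+O(1).
\end{equation}

\subsection{Shear coordinates}
Let $G$ be trivalent. Spinning the arcs $\alpha_e$ along the oriented boundary gives an ideal triangulation, with shears $z=(z_e)\in\R^n$. We recall the following facts \cite{FG}. The length $\ell_b$ of a boundary component is the sum of the $z_e$ along its boundary cycle, so $m=2|z|$ with $|z|=\sum z_e$. The linear forms $\ell_b$ are independent. The shears identify $\T$ with the cone $\{\ell_b>0\text{ for all }b\}$ and $\Cu$ with its boundary. A flip at $e$ changes $z_e$ to $-z_e$, and adds terms $\pm\log(1+e^{\pm z_e})$ to the neighboring shears.

\begin{lemma}\label{shear}
We have $z_e>-2\log\sinh(\alpha_e/2)$. If all shears are at least $-C$ and all $\ell_b\ge1$, then $|z_e-2w(\alpha_e)|$ is bounded in terms of $C$.
\end{lemma}
\begin{proof}
In the upper half-plane, let $\alpha_e$ join the boundary lines $(\eta,\infty)$ and $(\eta',0)$, with $\eta'<0<\eta$, so that the spun edge is $(0,\infty)$. Then $\sinh^2(\alpha_e/2)=\eta/|\eta'|$. The two adjacent triangles have third vertices $\xi\in(0,\eta)$ and $\xi'<\eta'$, and $z_e=\log(|\xi'|/\xi)$. Summing the gaps between the vertical edges which accumulate at $\eta$ gives
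\[
\eta/\xi=\Theta:=1+e^{-z_1}+e^{-z_1-z_2}+\cdots,
\]
where $z_1,z_2,\dots$ are the successive shears along a boundary cycle. Likewise $|\xi'|/|\eta'|=\Theta'$ is such a sum. Thus $\sinh^2(\alpha_e/2)=e^{-z_e}\Theta\Theta'$, and both claims follow.
\end{proof}

For $x^0\in\mathcal M_1(G^0)$, let $U_\varepsilon(x^0)$ be the set of $X\in\T$ with $m>1/\varepsilon$ and
\[
\bigl|\,4w(\alpha_e)/m-x^0_e/|x^0|\,\bigr|<\varepsilon\quad\text{for all edges $e$ of $G^0$}.
\]
We write $X_k\to x^0$ if $X_k$ eventually lies in every $U_\varepsilon(x^0)$. If $G$ collapses to $G^0$, we put $x^0_e=0$ on the collapsed forest.

\begin{lemma}\label{chart}
There is $C_0\ge2$ with the following property. For small $\varepsilon$ and each $X\in U_\varepsilon(x^0)$, there is a trivalent $G$ collapsing to $G^0$ such that all $z_e\ge-C_0$ and $z/|z|=x^0/|x^0|+O(\varepsilon)$. Conversely, if the shears for such a $G$ are bounded below, $|z|\to\infty$ and $z/|z|\to x^0/|x^0|$, then $X\to x^0$.
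\end{lemma}
\begin{proof}
All closed geodesics of $X\in U_\varepsilon(x^0)$ are long. By the area bound, every point is within bounded distance of $\partial X$. The arcs dual to the cut locus of $\partial X$ \cite{BE}, with diagonals added if needed, give a hexagon decomposition by arcs of bounded length. They cannot cross the very short arcs dual to $G^0$, so they include them. Lemma \ref{shear} gives $z_e\ge2w(\alpha_e)-C_0$ for all $e$. Since $2|z|=m$, the first claim follows. The converse is the second part of Lemma \ref{shear}.
\end{proof}

\section{The pressure metric on $\T(S)$ and on metric graphs}

\subsection{Thermodynamic formalism}
Consider a transitive subshift of finite type with shift $\sigma$, and a H\"older function $F$ cohomologous to a positive function. Let $h$ be the exponential growth rate of periodic orbits counted by their $F$-periods, and let $\mu$ be the equilibrium state of $-hF$. The function $f=1/h$ is analytic in $F$ and homogeneous of degree one. With $a=\int V d\mu/\int Fd\mu$, we have \cite{PP}
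\begin{equation}\label{Q}
Df(V)=af,\qquad Q_F(V,V):=-\frac{D^2f(V,V)}{f}=\frac{h\Var(V-aF,\mu)}{\int F\,d\mu}.
\end{equation}
Here $\Var$ is the asymptotic variance. The form $Q$ is invariant under scaling. Its kernel consists of the functions cohomologous to a multiple of $F$.

The \textbf{pressure metric} $g_p$ is the pull-back of $Q$ under $X\mapsto F_X$, where the periods of $F_X$ are the lengths of the closed geodesics of $X$. It is Riemannian, independent of the coding, and invariant under $\Mod(S)$ \cite{BCLS}. We write $\|\cdot\|$ for its norm and $d$ for its distance. Along a path in $\T$,
\begin{equation}\label{speed}
\|\dot X\|^2=-\frac{\ddot f}{f}+\frac{\int\ddot F\,d\mu}{\int F\,d\mu}\le-\frac{\ddot f}f+\sup_\gamma\frac{\ddot\ell_\gamma}{\ell_\gamma},\qquad \Bigl|\frac{\dot f}f\Bigr|\le\sup_\gamma\frac{|\dot\ell_\gamma|}{\ell_\gamma}.
\end{equation}
The inequalities hold because periodic measures are dense among invariant measures.

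\subsection{A subshift associated to a fat graph}
Let $\Omega_G$ be the one-sided shift of reduced edge paths $\omega=(e_0,e_1,\dots)$ in $G$. It is transitive. Let $\one_e$ indicate that $e_0$ is $e$, with either orientation. An \textbf{edge function} is a sum $F_x=\sum x_e\one_e$. Its periods determine $x$. The pull-back of $Q$ by $x\mapsto F_x$ is the pressure metric of graphs. It is analytic and positive definite on the closure of each cell in $\Sigma$.

Suppose that $G$ is trivalent, and put
\[
D(z)=\begin{pmatrix}e^{z/2}&0\\0&e^{-z/2}\end{pmatrix},\quad
\LL=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\RR=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The holonomy of a closed path is the product of the matrices $A_j=D(z_{e_j})\LL$ or $D(z_{e_j})\RR$, according to the kind of turn from $e_j$ to $e_{j+1}$ \cite{FG}. Let $\xi(\omega)$ be the limiting slope of $A_0\cdots A_k\binom10$, and put $u_e=e^{-z_e}$. Then
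\begin{equation}\label{rec}
\xi=\frac{u_{e_0}\,\xi\circ\sigma}{1+\xi\circ\sigma}\ \text{ if the first turn is }\LL,\qquad
\xi=u_{e_0}(1+\xi\circ\sigma)\ \text{ if it is }\RR.
\end{equation}
We may take
\begin{equation}\label{F}
F_X=F_z+\Phi(u),\qquad \Phi(u)=2\cdot\one_{\{\text{first turn is }\LL\}}\log(1+\xi\circ\sigma).
\end{equation}
Let $V_e$ indicate that $e_1$ is $e$, with either orientation, and that the first two turns are $\LL,\RR$. Then $\Phi(u)=2\sum u_eV_e+O(|u|^2)$.

\subsection{Angles at a metric graph}
Fix $x\in\mathcal M_1(G)$, for any fat graph $G$. View a half-edge $i$ as an edge oriented away from its vertex. Let $p_i>0$ solve $p_i=e^{-x_i}\sum_{j}p_j$, where $j$ runs over the edges which may follow $i$. The equilibrium state is a Markov measure. The probability of the turn which enters a vertex by $i$ and leaves by $j\ne i$ is proportional to $p_ip_j$. We call the $p_i$ at a vertex, normalized to have sum $1$, its \textbf{weights}.

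When a tree is collapsed, the weight of a branch converges to the sum of the weights of its half-edges. For a one-vertex graph the equations give
\begin{equation}\label{rose}
p_i=1/(1+e^{x_i}).
\end{equation}
A \textbf{turn function} is a symmetric function $V(i,j)$ of the first turn. We write $V^\perp$ for the component of $V$ which is $Q$-orthogonal to the edge functions.

\begin{lemma}\label{perp}
(a) At each vertex, $V^\perp$ is the component of the turn function $V$ orthogonal to the functions $a_i+a_j$ for the norm $\sum_{i\ne j}p_ip_jV(i,j)^2$. On these components, $Q$ is a constant multiple of this squared norm.

(b) Let $G$ be trivalent. Let $P_e$ and $P'_e$ be the probabilities, given $e_1=e$, that the first turn is $\LL$ and that the second turn is $\RR$. Then $V_e^\perp$ is the sum, over both orientations of $e$, of
\[
\one_{\{e_1=e\}}\,(\one_{\{\text{first turn }\LL\}}-P_e)(\one_{\{\text{second turn }\RR\}}-P_e').
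\]
The vectors $V_e^\perp$ are non-zero and pairwise $Q$-orthogonal.
\end{lemma}
\begin{proof}
A turn function $a_i+a_j$ has the periods of an edge function. The component in (a) has mean zero given $e_0$, and also given $e_1$. By the Markov property it is uncorrelated with its shifts and with all shifts of edge functions. This proves (a).

In (b), the difference between $V_e$ and the displayed sum is cohomologous to a turn function. At a trivalent vertex every turn function has the form $a_i+a_j$. Given $e_1$, the two centered factors are independent, and the same argument applies.
\end{proof}

Splitting the half-edges at a vertex into two intervals creates a new edge. The edge function of the new edge is the turn function which indicates a passage from one interval to the other.

\begin{lemma}\label{pent}
At a vertex of valence $5$, let $W_j$, $j\in\mathbb Z/5$, be the turn function of the splitting which separates $\{j,j+1\}$ from the rest. The angles between the vectors $W_j^\perp$ determine the weights of the vertex.
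\end{lemma}
\begin{proof}
Modulo the functions $a_i+a_k$, the function $W_j$ is $-2$ times the indicator of the pair $\{j,j+1\}$. The dual of the quotient space consists of the symmetric arrays $M(i,k)$, $i\neq k$, with zero row sums. Its squared norm is $\sum_{i<k}q_iq_kM(i,k)^2$ up to a constant, where $q_i=1/p_i$. Up to a common factor, the basis dual to $(W_j)$ is given by
\[
M_j(j,j+1)=M_j(j-1,j+2)=1,\qquad M_j(j-1,j+1)=M_j(j,j+2)=-1,
\]
with the other entries zero. We compute
\[
|M_j|^2=(q_{j-1}+q_j)(q_{j+1}+q_{j+2}),\qquad \langle M_j,M_{j+2}\rangle=-q_{j-1}(q_{j+1}+q_{j+2}).
\]
The angles between the vectors of a basis determine those of the dual basis. With $i=j-1$, they therefore determine
\[
\frac{|M_j|^2|M_{j+2}|^2}{\langle M_j,M_{j+2}\rangle^2}=\Bigl(1+\frac{p_i}{p_{i-1}}\Bigr)\Bigl(1+\frac{p_i}{p_{i+1}}\Bigr).
\]
Suppose that $p'$ gives the same five numbers, and choose $i$ maximizing $p'_i/p_i$. Neither factor is smaller for $p'$ than for $p$. So both are equal, and $i\pm1$ are maximizers too. Hence $p'=p$.
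\end{proof}

\section{Degeneration to a metric graph}\label{graph}

Fix $x^0\in\mathcal M_1(G^0)$. Let $E$ be the Banach space of Lipschitz functions on $\Omega_{G^0}$, for the usual metric $2^{-k}$, modulo those whose periods all vanish. Suppose that $G$ collapses to $G^0$. Summing a function on $\Omega_G$ along the passage from one edge of $G^0$ to the next gives an element of $E$ with the same periods. We regard all potentials as elements of $E$ in this way, and put $\widehat F_X=h(X)F_X$.

Let $G$ be trivalent. Any $n$ consecutive edges of a reduced path include an edge of $G^0$. So if $u_e$ is small on the edges of $G^0$ and bounded on the forest, $n$ steps of \eqref{rec} give a strong contraction. It follows that $\Phi$ is holomorphic, with values in the Lipschitz functions, near the compact set where $u_e=0$ on $G^0$ and $0\le u_e\le e^{C_0}$ on the forest.

\begin{proposition}\label{emb}
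There is a point $\iota(x^0)\in\partial\T$ such that $X_k\to\iota(x^0)$ for $d$ if and only if $X_k\to x^0$. The map $\iota$ is a homeomorphism from $\Sigma$ onto an open subset of $\partial\T$, and $\overline\T$ is locally compact at its points. For small $\varepsilon$ we have
\begin{equation}\label{low}
\|d\widehat F(v)\|_E\le C\|v\|\quad\text{on }U_\varepsilon(x^0).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Upper bound.} Write $z=x/t$ and $\Psi(x,t)=tF_X=F_x+t\Phi(u)$. The partial derivatives of $\Psi$ in $x_e$ and $t$ are
\[
A_e=\one_e-u_e\partial_e\Phi,\qquad B=\Phi+\sum_ez_eu_e\partial_e\Phi .
\]
They are bounded on the convex region where $x$ is near $x^0$, $t>0$ is small, and all $x_e\ge-C_0t$. Moreover $\Psi$ is close to $F_{x^0}$ there. Hence $(x,t)\mapsto X$ is Lipschitz for $d$, and it extends to $t=0$.

The limit at $(x^0,0)$ does not depend on $G$. Indeed, the possible $G$ are connected by flips in the forest, and the ray $z=\lambda x^0$ lies in the regions of both graphs of such a flip. This defines a continuous map $\iota$. By Lemma \ref{chart}, $X_k\to x^0$ implies $X_k\to\iota(x^0)$ and $\widehat F_{X_k}\to F_{x^0}$. The limit is not in $\T$, since $m\to\infty$.

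\emph{Lower bound.} Let $X_k\to x^0$. After passing to a subsequence we may fix $G$ and assume $u\to u^*$. Put $\nu=\sum u_e(1+|z_e|)$. Since $\Phi(0)=0$, we may also assume that $A_e$ and $B/\nu$ converge in $E$. We claim that the $n+1$ limits are linearly independent.

If $u^*=0$, the limits are the $\one_e$ and a non-zero combination of the $V_e$. Lemma \ref{perp}(b) applies.

Suppose $u^*\ne0$. Collapse the edges with $u^*_e\ne0$ to obtain a graph $G^*$. Each collapsed tree corresponds to an ideal polygon with shears $-\log u^*_e$. The half-edges $i$ at the new vertex correspond to its sides, and so, by choosing the first endpoint of each side, to its vertices.

When $u_e=0$ on the edges of $G^*$, the matrices of these edges become rank one projections after scaling. Thus $\Psi$ becomes an edge function on $G^*$ plus the turn function $2t\log\lambda_{ij}$, where $\lambda_{ij}$ is the $(1,1)$ entry of the matrix product through the tree from $i$ to $j$. This entry is $|\det(v_i,v_j)|$, for vectors $v_i\in\R^2$ representing the vertices of the polygon.

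A linear relation among the limits is a variation of $(x,t)$ under which this potential is stationary in $E$. By Lemma \ref{perp}(a), the quantity $t\log\varrho$ is then stationary for every cross-ratio $\varrho$ of the $\lambda_{ij}$. Some polygon has at least four vertices, and Ptolemy's relation gives cross-ratios with $\varrho+\varrho'=1$. From $\dot t\varrho\log\varrho+t\dot\varrho=0$ and the same equation for $\varrho'$, we get
\[
\dot t\,(\varrho\log\varrho+\varrho'\log\varrho')=0.
\]
So $\dot t=0$. Then all cross-ratios, and hence the shears of the polygons, are stationary. What remains is a relation among edge functions on $G^*$, which must be trivial. The claim follows.

Taking $t=h(X)$ shows that $d\widehat F(v)$ lies in the span of the $A_e$ and $B$. By the claim, any sequence of unit vectors $d\widehat F(v_k)/\|d\widehat F(v_k)\|_E$ has a subsequence converging to some $V\neq0$. Since $f(\widehat F)\equiv1$, we have $Df(V)=0$. So $V$ is not a multiple of $F_{x^0}$, and $Q(V,V)>0$. This proves \eqref{low}.

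\emph{Conclusion.} Suppose that paths of length tending to $0$ start at $X_k\to x^0$ and first leave $U_\varepsilon(x^0)$ at $Y_k$. By \eqref{low}, $\widehat F_{Y_k}\to F_{x^0}$. The $Y_k$ converge to a point of $\partial\T$, so they leave every compact set, and Lemma \ref{chart} gives $m(Y_k)\to\infty$. Any limit $x'$ of $z/|z|$ at $Y_k$ then has $F_{x'}$ proportional to $F_{x^0}$. Hence $Y_k\to x^0$, a contradiction.

Thus every $U_\varepsilon(x^0)$ contains the intersection of $\T$ with a ball about $\iota(x^0)$. By the upper bound, its closure in $\overline\T$ is compact and lies in $\T\cup\iota(\Sigma)$. The remaining assertions follow.
\end{proof}

We now identify $\Sigma$ with its image. The \textbf{tangent cone} of $\partial\T$ at a point is the pointed Gromov-Hausdorff limit of the rescalings of $(\partial\T,d)$.

\begin{proposition}\label{cone}
(a) Near a point of a chamber, $d$ is asymptotic to the distance of the pressure metric of graphs. The tangent cone of $\partial\T$ is $\R^{n-1}$.

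(b) At a point of a wall, let $W_\pm$ be the turn functions of the two splittings of the $4$-valent vertex, and let $\theta$ be the angle between $W_+^\perp$ and $W_-^\perp$. Then $0<\theta<\pi$. The tangent cone of $\partial\T$ is the boundary of a wedge of angle $\theta$ in $\R^n$, with the restricted Euclidean distance.
\end{proposition}
\begin{proof}
Let $|\cdot|_0$ be the seminorm of $Q$ at $F_{x^0}$. By \eqref{low} and the continuity of $Q$, we have $|d\widehat F(v)|_0\le(1+o(1))\|v\|$ near $x^0$. So for $x,x'\in\Sigma$ tending to $x^0$,
\[
d(x,x')\ge(1-o(1))\,|F_x-F_{x'}|_0 .
\]
In a chamber $A_e\to\one_e$ as $t\to0$, which gives the reverse inequality and proves (a).

For (b), let $G$ collapse to $G^0$ along the edge $e$, which is not a loop. Lemma \ref{perp}(a) shows that $W_\pm^\perp$ are independent, so $0<\theta<\pi$. We now allow $x_e$ to be small of either sign. Each factor $u_e$ in \eqref{rec} is next to factors $u_{e'}\le e^{-c/t}$, while $u_e\le e^{|x_e|/t}$. After decreasing $c$, we obtain
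\[
\Psi=F_x+2yV_e+tR,\qquad y=t\log(1+u_e),\qquad R=O(e^{-c/t}).
\]
The bound on $R$ holds in $E$, also for complex $z$ within distance $1/2$ of these real values. Hence it holds for the $z$-derivatives of $R$.

The relation defining $y$ can be written as
\[
e^{-y/t}+e^{-(y+x_e)/t}=1.
\]
It defines $t$ as a concave homogeneous function on the wedge $\{y>0,\ y+x_e>0\}$, which vanishes on both faces. So $(x,y)$ parametrizes surfaces by this wedge. By the flip formula and Lemma \ref{chart}, the faces are the two chambers. They are spanned by the edge functions of $G^0$ together with $\one_e=W_+$ or $2V_e-\one_e$. The latter is $W_-$ plus an edge function of $G^0$.

On a straight segment in the wedge within distance $\rho$ of $(x^0,0)$, the maximum and the total variation of $t$ are $O(\rho)$. So the total variation of $tR$ is $o(\rho)$. Thus $d(x,x')\le|F_x-F_{x'}|_0+o(\rho)$ for $x,x'\in\Sigma$ within distance $\rho$ of $x^0$. Together with the lower bound, this proves (b).
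\end{proof}

Note that the tangent cone in (b) determines $\theta$. The infimum of the ratio of its distance to its induced path distance is $\sin(\theta/2)$. In particular it is not isometric to $\R^{n-1}$.

\section{Degeneration to a cusped surface}

Fix a trivalent $G$ and a point $z^0\in\Cu$ with set of cusps $I$. Choose linear coordinates $(y,(\ell_b)_{b\in I})$ on $\R^n$. We use a countable coding, as is customary for cusps; compare \cite{Kao2}.

\begin{proposition}\label{cusp}
There are $\eta>0$ and a constant positive definite form $g_0$ in the variables $y$ such that, as $z\to z^0$ in $\T$,
\[
g_p=(1+o(1))\Bigl(g_0+\sum_{b\in I}c_b(z)\,\ell_b^{2h-3}\,d\ell_b^2\Bigr).
\]
Here $\frac12+\eta\le h\le1$, and the $c_b$ are bounded above and away from $0$.
\end{proposition}
\begin{proof}
Induce the shift on the places where a run of $\LL$-turns begins. A letter of the new shift is a path consisting of a maximal run of $\LL$-turns and the following run of $\RR$-turns. The incidence matrix is finitely primitive. By Kac's formula both terms in the identity \eqref{speed} are unchanged, so \eqref{Q} may be computed in the induced system.

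A run follows a boundary cycle $b$. Let $k\ge1$ be the number of circuits that it begins, and put
\[
Z_k=\sinh(k\ell_b/2)/\sinh(\ell_b/2)\ge k.
\]
The matrix of the run is triangular. We write it as $Z_kN$. The entries of $N$ are combinations of $1$ and $(\sum_{j<k}e^{\pm j\ell_b})^{-1}$, with analytic coefficients taken from a finite list. These last functions are bounded by $1$ and are $1$-Lipschitz in $\ell_b\ge0$. So $N$ and $\partial_yN$ are uniformly bounded and Lipschitz in $z$. The non-zero off-diagonal entry of $N$ is bounded below.

It follows that, for a small $\varepsilon$, each letter maps the half-plane of slopes $\{\mathrm{Re}\,\xi>-\varepsilon\}$ into a fixed compact subset of itself. The letters are therefore uniform contractions. The induced potential is
\[
F=2\log Z_k+2\log Z_{k'}+\Xi,
\]
where $k,k'$ refer to the two runs. By the chain rule, $\Xi$ and $\partial_z\Xi$ are uniformly bounded in a H\"older norm. After lowering the exponent, $\Xi$ and $\partial_y\Xi$ are continuous in $z$ up to $\ell_b=0$.

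The transfer operator of $-sF$ is thus continuous in norm in $(z,s)$ for $s>1/2$. It has a simple leading eigenvalue and a spectral gap, and the equilibrium state is a Gibbs measure \cite[Chapter 2]{MU}. At $z^0$ the eigenvalue tends to infinity as $s\downarrow1/2$. So $h$ extends continuously, with $h(z^0)>1/2$. The probability of a letter is comparable to $(Z_kZ_{k'})^{-2h}$.

Put $|\psi|_1=\sum_a\mu[a]\,\|\psi|_{[a]}\|$, where $a$ runs over the letters and the norm is the H\"older norm. The normalized transfer operator sends $\psi$ to a function of H\"older norm $O(|\psi|_1)$. By the spectral gap, the asymptotic covariance of $\psi$ and $\psi'$ is
\begin{equation}\label{covar}
\int\psi\psi'\,d\mu+O(|\psi|_1|\psi'|_1).
\end{equation}

The functions $F$ and $\partial_yF$ have uniformly bounded moments. Continuity of the operator and dominated convergence show that the $y$-block of $g_p$ converges to the form $g_0$ given by \eqref{Q} at $z^0$. A null vector of $g_0$ satisfies $\dot\ell_\gamma=a\ell_\gamma$ for all non-peripheral $\gamma$. On curves winding more and more often around a cusp, $\ell_\gamma\to\infty$ while $\dot\ell_\gamma$ stays bounded. So $a=0$, all lengths are stationary, and the vector is zero.

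For $b\in I$ put $\psi_b=\ell_b\,\partial F/\partial\ell_b$ and $\varepsilon_b=\ell_b^{h-1/2}$. Up to $O(\ell_b)$, the function $\psi_b$ is the sum, over the runs about $b$, of
\[
k\ell_b\coth(k\ell_b/2)-\ell_b\coth(\ell_b/2).
\]
For $k\ge2$ this is comparable to $\min\{(k\ell_b)^2,k\ell_b\}$. Also $Z_k\asymp k$ for $k\le1/\ell_b$, and $Z_k\asymp e^{k\ell_b/2}/\ell_b$ beyond. Summing against $Z_k^{-2h}$ gives
\begin{gather*}
\int\psi_b^2\asymp\varepsilon_b^2,\qquad|\psi_b|_1=O(\varepsilon_b^2),\qquad\int|\psi_b\psi_{b'}|=O(\varepsilon_b^2\varepsilon_{b'}^2)\quad(b\ne b'),\\
\int|\psi_b|\,(|F|+|\partial_yF|)=O(\varepsilon_b^2|\log\ell_b|).
\end{gather*}
By \eqref{Q} and \eqref{covar}, the vectors $\ell_b\partial_{\ell_b}$ have norm comparable to $\varepsilon_b$. They are asymptotically orthogonal to each other and to the $y$-directions.
\end{proof}

The coefficient of $d\ell_b^2$ lies between $c\ell_b^{-1}$ and $C\ell_b^{2\eta-2}$. Hence the inclusion of $\T$ extends to a homeomorphism from the cone $\T\cup\Cu$ onto an open subset of $\overline\T$. This subset is disjoint from $\Sigma$, by Proposition \ref{emb}. At a surface with exactly one cusp, the tangent cone of $\partial\T$ is $(\R^{n-1},g_0)$.

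\section{The other degenerations}\label{other}

\subsection{Twisting along a curve}

\begin{lemma}\label{feet}
Let $Y$ be a compact hyperbolic surface with geodesic boundary and area at most that of $S$. The feet of all its orthogeodesics lie within distance $C$ of a set of at most $C$ points of $\partial Y$. The numbers $w(\alpha)$ lie within distance $1$ of a set of at most $C$ real numbers. Here $C$ depends only on $S$.
\end{lemma}
\begin{proof}
There are at most $n$ short orthogeodesics. Any other has $w(\alpha)<1$. In the universal cover, the boundary line at one end of $\alpha$ projects to the interval of radius $w(\alpha)$ about the other foot. So that foot is within distance $1$ of a point whose normal ray ends in the limit set.

The other boundary lines avoid this ray, so they are at distance at least $\arsinh1$ from its initial point. As in \eqref{m}, the $1/4$-neighborhood in $\partial Y$ of the set of these points has bounded length.
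\end{proof}

Let $c$ be a non-peripheral simple closed geodesic of $X$. We say that $c$ has \textbf{depth} $W\ge1$ if it has a side with the following property: in $X$ cut along $c$, every orthogeodesic from this side to either copy of $c$ has length at least $W$. Let $X(t)$ be the twist path along $c$, so that $X(\ell_c)$ is the image of $X$ under a Dehn twist $T_c$.

\begin{lemma}\label{twist}
Let $c$ have depth $W$. There is an $\ell_c$-periodic set $K\subset\R$, with at most $C$ points per period, such that the following holds for each closed geodesic $\gamma$ crossing $c$ exactly $N$ times:
\[
|\dot\ell_\gamma|\le N\le2\ell_\gamma/W,\qquad |\ddot\ell_\gamma|+\dist(\dot\ell_\gamma,\mathbb Z)\le CNe^{-\dist(t,K)}.
\]
Consequently $d(X,T_cX)^2\le C\ell_c/W$. The constant $C$ depends only on $S$.
\end{lemma}
\begin{proof}
Let $\delta_j$ be the distances between the consecutive lifts of $c$ crossed by the axis of $\gamma$. Let $a_j$ be the signed distance, along the $j$-th lift, between the feet of the two common perpendiculars. The holonomy of $\gamma$ on $X(t)$ is
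\[
\prod_{j=1}^ND(a_j+t)\begin{pmatrix}\cosh\frac{\delta_j}2&\sinh\frac{\delta_j}2\\ \sinh\frac{\delta_j}2&\cosh\frac{\delta_j}2\end{pmatrix}.
\]
Call $\delta_j$ long if $\delta_j\ge W$. Of any two consecutive $\delta_j$, at least one is long. So $\ell_\gamma\ge NW/2$.

These positive matrices define a periodic Markov chain of signs $s_j=\pm1$. A sign has weight $e^{s_j(a_j+t)/2}$, and a change of sign has weight $\tau_j=\tanh(\delta_j/2)$. Differentiating the logarithm of the spectral radius gives
\[
\dot\ell_\gamma=\sum_{i=1}^N\mathbb Es_i,\qquad\ddot\ell_\gamma=\frac12\sum_{i=1}^N\sum_{j\in\mathbb Z}\cov(s_i,s_j).
\]
Write $\mathbb E(s_{j+1}\mid s_j)=\text{const}+\beta_js_j$. Then $0\le\beta_j\le1-\tau_j^2$, and $\cov(s_i,s_j)=\Var(s_i)\beta_i\cdots\beta_{j-1}$ for $j\ge i$. Since every second $\delta_j$ is at least $1$, we get $0\le\ddot\ell_\gamma\le C\sum_{i=1}^N\Var(s_i)$. Also $1-|\mathbb Es_i|\le\Var(s_i)$. It remains to bound $\Var(s_i)$.

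Replacing the long weights $\tau_j$ next to $s_i$, and next to its neighbors, by $1$ changes the odds of $s_i$ by a bounded factor. The sign $s_i$ is then coupled to at most one neighbor $s_{i'}$, by a weight $e^{-J}$ with $J=w(\delta_j)$. Put $J=0$ if it is coupled to none. The logarithm of the odds is
\[
a_i+t+\max\{-J,\min\{J,a_{i'}+t\}\}+O(1).
\]
The main term has slope at least $1$ in $t$. Its zero $t_0$ is one of $-a_i\pm J$ and $-(a_i+a_{i'})/2$. Hence $\Var(s_i)\le Ce^{-|t-t_0|}$. Apply Lemma \ref{feet} to $X$ cut along $c$. Modulo $\ell_c$, all possible $t_0$ lie within bounded distance of a set of bounded size which does not depend on $\gamma$. This defines $K$.

Finally, $-\ddot f/f\le-(\dot f/f)^{\textstyle\cdot}$, and $f$ is $\ell_c$-periodic. So \eqref{speed} gives $\int_0^{\ell_c}\|\dot X\|^2dt\le C/W$, and we apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Entropy in the presence of small boundary components}
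Consider a sequence of surfaces with $m\to\infty$. Pass to a subsequence and apply mapping classes. By \eqref{m}, we may assume that there is a fixed non-empty system $\mathcal A$ of arcs for which $w(\alpha)/m$ has a positive limit, while all other short arcs have $w=o(m)$.

The components of the complement of the strips of $\mathcal A$ are the \textbf{pieces}. Their boundaries have length $o(m)$. A disc, or an annular neighborhood of a component of $\partial S$, contains no essential arc. So each piece is a disc, or an annulus containing a component of $\partial S$, or has an essential non-peripheral boundary curve.

\begin{lemma}\label{ent}
Suppose that $m(Y_k)\to\infty$. Let $I$ be a non-empty set of boundary components of length $o(m)$, and suppose that every closed geodesic which is not a multiple of one of them has length at least $\varepsilon m$. For $b,b'\in I$, let $\lambda_{bb'}$ be the least length of a product $\beta\beta'$ of non-commuting conjugates of $b^{\pm1}$ and $b'^{\pm1}$. Then $\lambda_{bb'}\asymp m$ and, along a subsequence,
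\[
1/h(Y_k)=(1+o(1))\min_{b,b'\in I}\varphi_{bb'}(\lambda_{bb'}).
\]
The $\varphi_{bb'}$ are affine functions with non-negative coefficients. They and the subsequence can be chosen to depend only on the boundary lengths of the $Y_k$.
\end{lemma}
\begin{proof}
The pieces are discs and annuli, with one annulus for each $b\in I$. The outer boundary of the annulus is at distance $\log^+(1/\ell_b)+o(m)$ from $b$. The lower bound comes from the collar lemma, and the upper bound from the area. So a geodesic segment which crosses the annulus and winds $j$ times has length $\Delta_b(j)+o(m)$, uniformly in $j$, where
\[
\Delta_b(j)=2\arsinh\bigl(\max\{1,1/\ell_b\}\sinh(|j|\ell_b/2)\bigr)\le|j|\max\{1,\ell_b\}.
\]

Form the graph whose vertices are the pieces and whose edges are the strips, with lengths $2w(\alpha)$. The closed geodesics which cross strips correspond to closed paths in this graph, with a winding number at each visit to an annulus. Backtracking is allowed only at an annulus, with non-zero winding. A path with $q$ edges gives a geodesic of length
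\begin{equation}\label{coarse}
\sum2w(\alpha)+\sum\Delta_b(j)+q\cdot o(m).
\end{equation}
The product $\beta\beta'$ travels forth and back along a path from $b$ to $b'$. Hence $\lambda_{bb'}=2D_{bb'}+o(m)$, where $D_{bb'}\asymp m$ is the least total edge length of a non-trivial allowed path from $b$ to $b'$.

Put $\omega_b(s)=\log\sum_{j\in\mathbb Z}e^{-s\Delta_b(j)}$, a decreasing function of $s$. For $\lambda\asymp m$, let $s_{bb'}(\lambda)$ be the solution of
\begin{equation}\label{seq}
\omega_b(s)+\omega_{b'}(s)=s\lambda .
\end{equation}
Since $\Delta_b(j)\le|j|\,o(m)$, we have $m\,s_{bb'}\to\infty$. We claim that $h=(1+o(1))s^*$, where $s^*=\max s_{bb'}(\lambda_{bb'})$. Fix a small $\eta>0$.

Let $s=(1-\eta)s^*$. Take the paths going forth and back along a shortest path for the maximizing pair, with arbitrary non-zero windings at its two ends. Omitting $j=0$ changes $\omega_b$ by $o(sm)$. By \eqref{coarse}, the total weight $\sum e^{-s\ell}$ of one round trip is at least $\exp(\eta s^*\lambda_{bb'}-o(sm))>1$. So $\sum_\gamma e^{-s\ell_\gamma}$ diverges.

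Let $s=s^*/(1-\eta)$. Cut a closed edge path at its visits to annuli. A segment from $b$ to $b'$ has length at least $D_{bb'}$, and $\frac12(\omega_b(s)+\omega_{b'}(s))\le(1-\eta)s(D_{bb'}+o(m))$. After summing over the windings, a path with $q$ edges therefore has weight at most $\exp(-q(c'\eta sm-o(sm)))$, with $c'>0$. There are at most $C^q$ such paths, so the series converges. This proves the claim.

It remains to solve \eqref{seq}. For $\ell_b<1$, up to a bounded error, $\Delta_b(j)$ is $2\log|j|$ when $1\le|j|\le1/\ell_b$, and $2\log(1/\ell_b)+|j|\ell_b$ beyond. So $\omega_b(s)=O_\eta(1)$ for $s\ge\frac12+\eta$. For $s\le\frac12-\eta$,
\[
\omega_b(s)=(1-2s)\log^+\frac1{\ell_b}+\log^+\frac1{s\max\{1,\ell_b\}}+O_\eta(1).
\]
Put $\Lambda=\log^+(1/\ell_b)+\log^+(1/\ell_{b'})$. If $\Lambda/m\to\infty$, then $s_{bb'}\to1/2$ and we take $\varphi_{bb'}=2$.

Otherwise we may assume $\Lambda=O(m)$. Then $s_{bb'}\le\frac12-\eta$ for some $\eta>0$. As $\lambda$ ranges over values comparable to $m$, the solution $s_{bb'}$ varies by a bounded factor. Thus \eqref{seq} reads $s(\lambda+2\Lambda)=H+O(1)$, where $H\to\infty$ does not depend on $\lambda$. We take $\varphi_{bb'}(\lambda)=(\lambda+2\Lambda)/H$.
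\end{proof}

\subsection{A dichotomy}

\begin{proposition}\label{dich}
Every sequence $X_k$ in $\T$ has a subsequence for which one of the following holds.
\begin{enumerate}
\item[(i)] There are mapping classes $g_k$ such that $g_kX_k$ converges in $\T\sqcup\Sigma\sqcup\Cu$.
\item[(ii)] There are non-peripheral simple closed curves $c_k$ with $d(X_k,T_{c_k}X_k)\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $m$ is bounded. If non-peripheral simple closed geodesics have lengths tending to $0$, the collar lemma and Lemma \ref{twist} give (ii). Otherwise, Bers' bounded pants decompositions and Fenchel-Nielsen coordinates give (i), with a limit in $\T\cup\Cu$.

Now let $m\to\infty$, and form the pieces. If all are discs, then $\mathcal A$ is dual to a fat graph and (i) holds with a limit in $\Sigma$.

Suppose that a piece has an essential non-peripheral boundary curve, with geodesic representative $c$. Then $\ell_c=o(m)$. An orthogeodesic which leaves $c$ on the outer side and returns to $c$ must cross an arc of $\mathcal A$, hence its whole strip. So $c$ has depth comparable to $m$, and Lemma \ref{twist} gives (ii).

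In the remaining case, all pieces are discs or peripheral annuli, and at least one is an annulus. The hypotheses of Lemma \ref{ent} hold. Cut $S$ along one arc of $\mathcal A$. Since $\chi(S)\le-2$, some component is neither a disc nor an annulus, so it has a non-peripheral boundary curve $c$. As before, $c$ has depth comparable to $m$, and now $\varepsilon m\le\ell_c\le2m$. Twisting along $c$ changes only the lengths of curves which cross $c$, and these remain at least $W/2$. So Lemma \ref{ent} applies to all the surfaces $X_k(t)$, uniformly in $t$ and with the same functions $\varphi_{bb'}$.

For $0\le\tau\le2$ put
\[
f_k(\tau)=h(X_k)/h(X_k(m\tau)),\qquad \mathcal E_k(\tau)=m^2\|\dot X_k(m\tau)\|^2.
\]
By \eqref{speed} and Lemma \ref{twist}, we have $|f_k'/f_k|\le C$ and
\begin{equation}\label{energy}
0\le\mathcal E_k\le-f_k''/f_k+Cm\,e^{-\dist(m\tau,K)}.
\end{equation}
In particular $\int\mathcal E_k\le C$. We may assume that $f_k$ converges uniformly to a positive function $f_\infty$, and that $K/m$ converges to a locally finite set $K_\infty$.

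The curves which realize $\lambda_{bb'}$ have length $O(m)$, so they cross $c$ a bounded number of times. On a compact interval disjoint from $K_\infty$, Lemma \ref{twist} shows that each of their lengths, divided by $m$, is within $o(1)$ of an affine function of $\tau$ with bounded integer slope. So on each component of the complement of $K_\infty$, any limit of $\lambda_{bb'}/m$ is a minimum of finitely many affine functions. By Lemma \ref{ent}, $f_\infty$ is piecewise affine with finitely many pieces.

Let $\psi\ge0$ be a smooth function supported in an interval which avoids $K_\infty$ and on which $f_\infty$ is affine. By \eqref{energy},
\[
\int\psi f_k\mathcal E_k\le-\int\psi''f_k+o(1)\longrightarrow0.
\]
Thus $\mathcal E_k\to0$ locally in $L^1$ outside a finite set. Since $\int\mathcal E_k\le C$, the Cauchy-Schwarz inequality gives $\int\sqrt{\mathcal E_k}\to0$. This is (ii).
\end{proof}

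\section{Proof of main results}

\subsection{Proof of Theorem \ref{loc}}
By Propositions \ref{emb} and \ref{cusp}, the set $\T\sqcup\Sigma\sqcup\Cu$ is open in $\overline\T$, locally compact, and invariant under $\Mod(S)$. Conversely, let $p\in\partial\T$ have a compact closed ball of radius $2\rho$. Choose $X\in\T$ with $d(X,p)\le\rho$. If a mapping class $g$ satisfies $d(gp,p)\le\rho$, then $gX$ lies in
\[
\{Y:\ d(Y,p)\le2\rho,\ d(Y,\partial\T)=d(X,\partial\T)\}.
\]
This is a compact subset of $\T$. By proper discontinuity, there are only finitely many such $g$.

Apply Proposition \ref{dich} to a sequence $X_k\to p$. In case (ii), arbitrarily many powers of one Dehn twist would move $p$ by at most $\rho$, which is impossible. So (i) holds, and $g_kp$ converges to a point of $\T\sqcup\Sigma\sqcup\Cu$. As this set is open and invariant, it contains $p$. \qed

\subsection{Proof of Main Theorem}
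Let $\phi:\T(S)\to\T(S')$ be an isometry. Comparing dimensions gives $\chi(S')=\chi(S)$. By Theorem \ref{loc}, the extension of $\phi$ to the completions maps $\Sigma\sqcup\Cu$ onto $\Sigma'\sqcup\Cu'$. These four sets are open in the boundaries and connected.

\emph{Step 1: $\phi$ preserves the fat graphs.} Call a boundary point regular if the tangent cone of the boundary is $\R^{n-1}$ at all nearby points. By Proposition \ref{cone}, the regular set of $\Sigma$ is the union of the chambers, since all other cells lie in closures of walls. It has infinitely many components. The regular set of $\Cu'$ contains the faces with exactly one cusp. These are finitely many connected sets with dense union, so this regular set has finitely many components.

Hence $\phi(\Sigma)=\Sigma'$, and chambers go to chambers. Two chambers are adjacent exactly when their closures meet in dimension $n-2$. So $\phi$ induces an isomorphism of flip graphs.

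\emph{Step 2: reduction to the identity.} The degree of a chamber in the flip graph is the number of edges of its graph which are not loops. A loop in a trivalent fat graph is a boundary cycle, so there are at most $r-1$ loops. This number is attained, by attaching loops on stems to a graph with one boundary cycle, or to a tree. The least degree is thus $n-r+1$. Hence $S'$ has $r$ boundary components and is homeomorphic to $S$.

Take $S'=S$. By Theorem \ref{KP}, there is a unique mapping class inducing the same automorphism of the flip graph as $\phi$. Composing with its inverse, we may assume that $\phi$ preserves every chamber. It then preserves every cell, since each closed cell is an intersection of closed chambers. We must show that $\phi$ is the identity.

\emph{Step 3: $\phi$ fixes a chamber pointwise.} By Proposition \ref{cone}, $\phi$ is a Riemannian isometry of each closed chamber, and it preserves the function $\theta$ on each wall.

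Consider a cell whose graph has one vertex of valence $5$ and is otherwise trivalent. Use the notation of Lemma \ref{pent}. The splittings $W_j$ and $W_{j+2}$ span a chamber, and the angle between $W_j^\perp$ and $W_{j+2}^\perp$ is the angle of that chamber along the cell. So $\phi$ preserves it.

The splittings $W_j$ and $W_{j+1}$ are the two sides of the wall spanned by $W_{j+3}$. The limit of $\theta$ along that wall is the angle between the components of $W_j^\perp$ and $W_{j+1}^\perp$ orthogonal to $W_{j+3}^\perp$. By the spherical law of cosines, $\phi$ also preserves the angle between $W_j^\perp$ and $W_{j+1}^\perp$. By Lemma \ref{pent}, it preserves the weights of the $5$-valent vertex.

Let $G^0$ be a one-vertex fat graph. It has $2(1-\chi(S))\ge6$ half-edges. Given a half-edge $i$, divide the half-edges into five intervals, one of which is $\{i\}$. Some cell of the kind above has these intervals as its five branches, and contains $\mathcal M_1(G^0)$ in its closure. By continuity, $\phi$ preserves $p_i$ on $\mathcal M_1(G^0)$. By \eqref{rose}, it fixes this cell pointwise.

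Take a closed chamber containing $\mathcal M_1(G^0)$. At a point of this face, the differential of $\phi$ fixes the tangent space of the face and the inward unit normals of the walls through it. These span the tangent space of the chamber. So $\phi$ fixes the chamber pointwise.

\emph{Step 4: conclusion.} The isometries of $\T$ which fix this chamber pointwise form a Lie group. It is compact, because its orbits near the chamber lie in compact subsets of $\T$, as in the proof of Theorem \ref{loc}. If it is not trivial, it has a non-trivial element of finite order.

The coordinates $(x,t)$ of Section \ref{graph} make the union of $\T$ and the chamber a connected topological manifold with boundary. Attach an outer collar, and extend the element by the identity. By Newman's theorem \cite{Ne}, a finite order homeomorphism of a connected manifold which fixes a non-empty open set pointwise is the identity. So the group is trivial, and $\phi$ is the identity. \qed

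\subsection{Proof of Theorem \ref{curv}}
\emph{An indefinite form.} Take a one-vertex fat graph, with consecutive half-edges $1,2,3$ such that $1$ and $2$ belong to different loops. Expand it to a trivalent $G$ with an edge $e$ whose branches are $\{1\},\{2\}$ at one end, and $\{3\}$ and the rest at the other. On the one-vertex face, $P_e$ and $P_e'$ are $p_1/(p_1+p_2)$ and $p_3/(1-p_1-p_2)$, or their complements to $1$. These functions are independent, because there are at least three loops. By analyticity, $dP_e$ and $dP'_e$ are independent on a dense open subset of the chamber. We choose all points $x^0$ below in this subset, and normalize $x$ by fixing $|x|$.

Let $\Gamma(V,V';V'')$ be the Christoffel symbol of the first kind of $Q$, a bounded trilinear form. Let $V^\perp=V_e^\perp$ be taken at $x^0$. By Lemma \ref{perp}(b), at a nearby graph $x$,
\[
Df_x(V^\perp)=\kappa(x)\,(P_e(x)-P_e(x^0))\,(P'_e(x)-P'_e(x^0)),\qquad\kappa>0.
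\]
For a vector $v$ tangent to the chamber at $x^0$, we have $Q(F_v,V^\perp)=0$ and $Df(V^\perp)=0$. So \eqref{Q} gives
\begin{equation}\label{indef}
\Gamma(F_v,F_v;V^\perp)=-\frac{D^3f(F_v,F_v,V^\perp)}{2f}=-\frac{\kappa}{f}\,dP_e(v)\,dP_e'(v).
\end{equation}
This quadratic form in $v$ takes both signs.

\emph{Curvature.} Let $e'\neq e$ be another edge which is not a loop. Choose $x^0$ so that $e'$ is the unique shortest edge, $e$ is the unique second shortest, and $a=x^0_e/x^0_{e'}\in(1,2)$. Use the coordinates $x$ and $y=2t\log(1+u_{e'})$ on $\T$.

If $u_{e'}$ is the only non-zero variable, then $\Phi=2\log(1+u_{e'})V_{e'}$. The Taylor expansion of $\Phi$ therefore gives
\[
\Psi=F_x+yV_{e'}+2tu_eV_e+O(y^q)
\]
for some $q>a$. Since $t\sim x_{e'}/|\log y|$, each $y$-derivative costs a factor $1/y$ in the last two terms, and each $x$-derivative costs a power of $|\log y|$. At $x=x^0$, as $y\to0$, we get
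\[
\Psi_{yy}=\zeta\,(V_e+o(1)),\qquad\zeta=(a(a-1)+o(1))\,2tu_e/y^2\to+\infty.
\]
The other second derivatives of $\Psi$ are bounded, and $\Psi_{vv}\to0$. By Lemma \ref{perp}(b), $g_p$ has a positive definite limit at $y=0$.

The Christoffel symbols of $g_p$ are $\Gamma_{ij,k}=Q(\Psi_{ij},\Psi_k)+\Gamma(\Psi_i,\Psi_j;\Psi_k)$. The numerator of the sectional curvature of the plane spanned by $\partial_y$ and $v$ is
\[
\partial_y\Gamma_{vv,y}-\partial_v\Gamma_{yv,y}-g^{kl}\Gamma_{vv,k}\Gamma_{yy,l}+g^{kl}\Gamma_{yv,k}\Gamma_{yv,l}.
\]
The third derivatives of $\Psi$ cancel. What remains is
\[
Q(\Psi_{vv},\Pi)+\Gamma(\Psi_v,\Psi_v;\Pi)+O(1),
\]
where $\Pi$ is the component of $\Psi_{yy}$ that is $Q$-orthogonal to the image of $d\Psi$. By Lemma \ref{perp}(b), this equals $\zeta\,(\Gamma(F_v,F_v;V^\perp)+o(1))$. By \eqref{indef} it tends to $+\infty$ or to $-\infty$, according to the choice of $v$.

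\emph{Convexity.} Now choose $x^0$ with all other edges longer than $3x_e^0$, and put $y=2t\log(1+u_e)$. Then $\Psi=F_x+yV_e+O(y^3)$ is $C^2$ up to $y=0$. So $g_p$ is $C^1$ and positive definite up to $y=0$, where
\[
\Gamma^y_{vv}=\Gamma(F_v,F_v;V^\perp)/Q(V^\perp,V^\perp).
\]
By \eqref{indef}, we can choose $v$ with $\Gamma^y_{vv}<0$.

Suppose that $(x^0,\delta)$ and $(x^0+\varepsilon v,\delta)$ are joined by a minimizing geodesic in $\T$, parametrized by $[0,1]$. For small $\varepsilon$ and $\delta$ it stays in the chart, and its velocity is $\varepsilon v+O(\varepsilon^2)$. The geodesic equation gives $\ddot y\ge c\varepsilon^2$. Hence $y(1/2)\le\delta-c\varepsilon^2/8$. This is negative when $\delta$ is small compared with $\varepsilon^2$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{ACR} T. Aougab, M. Clay and Y. Rieck, Thermodynamic metrics on outer space, \emph{Ergodic Theory Dynam. Systems} 43 (2023).
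\bibitem{BHMM} P.-L. Blayac, U. Hamenst\"adt, T. Marty and A. E. Monti, Hitchin grafting representations II: Dynamics, arXiv:2407.07748.
\bibitem{BE} B. Bowditch and D. Epstein, Natural triangulations associated to a surface, \emph{Topology} 27 (1988).
\bibitem{Br} M. Bridgeman, Hausdorff dimension and the Weil-Petersson extension to quasifuchsian space, \emph{Geom. Topol.} 14 (2010).
\bibitem{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, The pressure metric for Anosov representations, \emph{Geom. Funct. Anal.} 25 (2015).
\bibitem{BCS} M. Bridgeman, R. Canary and A. Sambarino, An introduction to pressure metrics for higher Teichm\"uller spaces, \emph{Ergodic Theory Dynam. Systems} 38 (2018).
\bibitem{BM} J. Brock and D. Margalit, Weil-Petersson isometries via the pants complex, \emph{Proc. Amer. Math. Soc.} 135 (2007).
\bibitem{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
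\bibitem{FG} V. Fock and A. Goncharov, Dual Teichm\"uller and lamination spaces, in \emph{Handbook of Teichm\"uller theory I}, EMS, 2007.
\bibitem{Ha} A. Hatcher, On triangulations of surfaces, \emph{Topology Appl.} 40 (1991).
\bibitem{Kao1} L.-Y. Kao, Pressure type metrics on spaces of metric graphs, \emph{Geom. Dedicata} 187 (2017).
\bibitem{Kao2} L.-Y. Kao, Pressure metrics and Manhattan curves for Teichm\"uller spaces of punctured surfaces, \emph{Israel J. Math.} 240 (2020).
\bibitem{KP} M. Korkmaz and A. Papadopoulos, On the ideal triangulation graph of a punctured surface, \emph{Ann. Inst. Fourier} 62 (2012).
\bibitem{MW} H. Masur and M. Wolf, The Weil-Petersson isometry group, \emph{Geom. Dedicata} 93 (2002).
\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph directed Markov systems}, Cambridge University Press, 2003.
\bibitem{Mc} C. McMullen, Thermodynamics, dimension and the Weil-Petersson metric, \emph{Invent. Math.} 173 (2008).
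\bibitem{Ne} M. H. A. Newman, A theorem on periodic transformations of spaces, \emph{Quart. J. Math.} 2 (1931).
\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).
\bibitem{PS} M. Pollicott and R. Sharp, A Weil-Petersson type metric on spaces of metric graphs, \emph{Geom. Dedicata} 172 (2014).
\bibitem{Tr} A. Tromba, On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric, \emph{Manuscripta Math.} 56 (1986).
\bibitem{Wo1} S. Wolpert, Chern forms and the Riemann tensor for the moduli space of curves, \emph{Invent. Math.} 85 (1986).
\bibitem{Wo2} S. Wolpert, Geodesic length functions and the Nielsen problem, \emph{J. Differential Geom.} 25 (1987).
\bibitem{Xu} B. Xu, Incompleteness of the pressure metric on the Teichm\"uller space of a bordered surface, \emph{Ergodic Theory Dynam. Systems} 39 (2019); arXiv:1608.03937.
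\end{thebibliography}

\end{document}
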